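\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\kk}{\Bbbk}
\newcommand{\E}{\mathsf E}
\newcommand{\T}{\mathbb T}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\bw}{\mathbf w}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Mod}{\text{-}\mathsf{Mod}}
\newcommand{\gmod}{\text{-}\mathsf{gmod}}

\title{On Saito reflection functors for weighted quivers with loops}
\author{Claude}
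\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct monoidal Saito reflection functors for the Khovanov-Lauda-Rouquier algebras of quivers with loops and for their weighted versions, and prove the braid relations. We also determine the vertices at which such functors exist, and prove a uniqueness theorem in the Kac-Moody case.
\end{abstract}

\section*{Introduction}

Lusztig's braid group symmetries \cite{Lus93} were lifted by Kato \cite{Kat14,Kat17} to the Khovanov-Lauda-Rouquier (KLR) algebras \cite{KL09,R} of symmetric Kac-Moody type in characteristic zero. The main theorem of \cite{Kat17} says that the resulting Saito reflection functors come in adjoint pairs, preserve extension groups, satisfy the braid relations and are monoidal (see also McNamara \cite{M17,M17b}). More recently, Kashiwara-Kim-Oh-Park \cite{KKOP} and Murata \cite{Mur} constructed monoidal reflection functors for every symmetrizable Kac-Moody type over a field, and Murata proved the braid relations for his functors.

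Lusztig's symmetries also exist at the real vertices of a quiver with loops \cite{FT}. In this paper we extend Kato's theorem to such quivers, and allow weights on the edges. Let $\kk$ be a commutative ring and let $\Gamma=(I,\Omega)$ be a quiver. Each edge $h$ carries a polynomial $Q_h\in\kk[u,v]$ and a real weight $\vartheta_h$, non-zero if $h$ is a loop. For $\beta\in Q^+:=\bigoplus_{i\in I}\mathbb Z_{\ge0}\al_i$, let $R_\beta$ be one of the following:
\begin{itemize}
\item the KLR algebra of $\Gamma$, which in the presence of loops is the algebra of Borcherds type studied by Kang-Oh-Park \cite{KOP};
\item the weighted KLR algebra of Webster \cite{W}. Up to Morita equivalence, this class contains the quiver Schur algebras of cyclic quivers \cite[Theorem A]{W}.
\end{itemize}
In both cases we have an induction product $\star$. For each $i\in I$ we have two quotients ${}_iR_\beta$ and ${}^iR_\beta$, obtained by killing the idempotents that begin, respectively end, with $i$. We call $i$ \emph{real} if it has no loop and, for each edge $h$ at $i$, the leading coefficient of $Q_h$ in the variable belonging to $i$ is a unit of $\kk$. For the standard choice $Q_h=u-v$, this just means that $i$ has no loop.

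For a real vertex $i$ we construct an equivalence $S_i:{}_iR_\beta\Mod\to{}^iR_{s_i\beta}\Mod$. As in \cite{Kat17}, it yields functors on all modules:
$$\T_i:=S_i^{-1}({}^iR\otimes_R\bullet),\qquad \T_i^*:=S_i\Hom_R({}_iR,\bullet).$$

\begin{fthm}[Theorems \ref{tower} + \ref{SRF} + \ref{main} + \ref{braid}]\label{A}
The functors attached to the real vertices have the following properties:
\begin{enumerate}
\item $\T_i$ is left adjoint to $\T_i^*$;
\item $\Ext^*_{R_{s_i\beta}}(\T_iM,N)\cong\Ext^*_{R_\beta}(M,\T_i^*N)$ for an ${}^iR_\beta$-module $M$ and an ${}_iR_{s_i\beta}$-module $N$;
\item the $\T_i$ satisfy the braid relations, and so do the $\T_i^*$;
\item $\T_i$ restricts to a monoidal equivalence from ${}^iR$-modules to ${}_iR$-modules.
\end{enumerate}
\end{fthm}

The theorem also holds for graded modules (Remark \ref{graded}). We prove 1, 2 and 4 for an arbitrary tower of algebras, under axioms that concern only the vertex $i$ (Definition \ref{nH}). No presentation of the algebras is needed. Our second result says that reality cannot be dropped, and that our functors extend those of Kato.

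\begin{fthm}[Theorems \ref{nec} + \ref{uniq}, Corollary \ref{geom}]\label{B}
Let $\kk$ be a field and let the $Q_h$ be non-zero and homogeneous of positive degree.
\begin{enumerate}
\item A vertex joined to some other vertex admits a reflection equivalence if and only if it is real.
\item For KLR algebras of Kac-Moody type, $S_i$ is determined up to isomorphism by its effect on simple modules and on symmetric polynomials. In the setting of \cite{Kat17}, it is isomorphic to the geometric functor.
\end{enumerate}
\end{fthm}

The construction lifts Saito's crystal reflection \cite{Sai94}. Let $\E_i$ and $\E_i^*$ be the functors that remove an $i$ on the left and on the right. We single out a monoidal category of \emph{balanced} modules $Y$, and show that both maximal divided powers $Y\mapsto\E_i^{(m)}Y$ and $Y\mapsto\E_i^{*(n)}Y$ are monoidal equivalences. Then $S_i$ is defined by
$$S_i(\E_i^{(m)}Y)\cong\E_i^{*(n)}Y.$$

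Several ingredients have known models. Lemma \ref{double} adapts an identity of Kang-Kashiwara \cite{KK12}, and Proposition \ref{key} is an analogue of the extremal case of the equivalences of Chuang-Rouquier \cite{CR08}. Proposition \ref{ext} is an algebraic version of the torsion argument in \cite[\S3]{Kat17}. The modules in \S\ref{sbraid} are relatives of the determinantial modules of \cite{KKOP18}, and the proof of Theorem \ref{uniq} follows the pattern of Soergel's Struktursatz \cite{Soe90}.

A comparison of Murata's functor with Kato's is announced in \cite{Mur}. We have not checked the hypothesis of Theorem \ref{uniq} for the functors of \cite{KKOP,Mur}. We also make no claim that the braid isomorphisms are monoidal or coherent.

\section{Conventions and recollections}

Algebras are unital $\kk$-algebras. Modules are left modules, with no grading or finiteness condition unless stated. A \emph{polynomial on} a module $M$ is a monic polynomial in $u$, of specified degree, whose coefficients are endomorphisms of $M$. The coefficients of all polynomials considered on one module are required to commute, and morphisms are required to commute with them. Additive functors carry such polynomials along.

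The nil-Hecke algebra $\NH_m$ is generated by $\kk[z_1,\ldots,z_m]$ and the operators $\tau_r=(z_r-z_{r+1})^{-1}((r,r+1)-1)$. It contains $\mathfrak S_m$ and has the basis $\{\tau_w\}_{w\in\mathfrak S_m}$ over the polynomial ring. The polynomial ring is free over the ring $\mathrm{Sym}_m$ of symmetric polynomials, and $\NH_m$ is its full endomorphism algebra \cite[\S3.1]{R}. We use two standard consequences.
\begin{itemize}
\item[(N1)] The functor $V\mapsto\overline V:=V/\sum_r\tau_rV$ is an equivalence from $\NH_m$-modules to $\mathrm{Sym}_m$-modules. Inducing $V$ from $\NH_m\otimes\NH_{m'}$ to $\NH_{m+m'}$ does not change $\overline V$, because $\overline{\NH_{m+m'}}=\overline{\NH_m}\otimes\overline{\NH_{m'}}$.
\item[(N2)] Let $f$ be a polynomial on an $\NH_m$-module $V$, and let $1\le r\le m$. Then $f(z_r)V=0$ if and only if $\prod_s(u-z_s)$ divides $f$. Indeed, $1,z_r,\ldots,z_r^{m-1}$ is part of a basis of the polynomial ring over $\mathrm{Sym}_m$. In particular, $f(z_r)V=0$ and $V\ne0$ force $\deg f\ge m$.
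\end{itemize}

\section{Towers, quivers and the KLR algebras}

A \emph{tower} is a family of algebras $R_\beta$ $(\beta\in Q^+)$ with $R_0=\kk$, together with multiplicative linear maps $\boxtimes:R_\beta\otimes R_\gamma\to R_{\beta+\gamma}$ that are associative and have $1\in R_0$ as a unit. We put $e_{\beta,\gamma}:=1\boxtimes1$, and require $R_{\beta+\gamma}e_{\beta,\gamma}$ and $e_{\beta,\gamma}R_{\beta+\gamma}$ to be projective over $R_\beta\otimes R_\gamma$. We set $R_\beta=0$ for $\beta\notin Q^+$, and write $\wt M=\beta$ for an $R_\beta$-module $M$.

For an $R_\beta\otimes R_\gamma$-module $Z$ we put $\Ind_{\beta,\gamma}Z:=R_{\beta+\gamma}e_{\beta,\gamma}\otimes_{R_\beta\otimes R_\gamma}Z$. This functor is exact, and $M\star N:=\Ind(M\otimes N)$. We use the same notation for more factors, taken in the order shown by the subscripts. The exact functors
$$\E_iM:=e_{\al_i,\beta-\al_i}M,\qquad\E_i^*M:=e_{\beta-\al_i,\al_i}M\qquad(\wt M=\beta)$$
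satisfy $\E_i\E_j^*=\E_j^*\E_i$. Let ${}_iR_\beta$ and ${}^iR_\beta$ be the quotients of $R_\beta$ whose modules are those killed by $\E_i$ and by $\E_i^*$, respectively. When $i$ is fixed, we drop it from $\al_i,\E_i,\E_i^*$ and abbreviate $m\al$ to $m$ in subscripts. The \emph{mirror} of a statement is obtained by reversing $\boxtimes$ and exchanging starred and unstarred symbols.

\begin{defn}\label{nH}
We call $i$ a \emph{nil-Hecke vertex} if $R_{m\al}=\NH_m$ for all $m$, with the usual $\boxtimes$, and we are given
\begin{itemize}
\item elements $\sigma_\beta\in e_{\al,\beta}R\,e_{\beta,\al}$ and $\sigma^*_\beta\in e_{\beta,\al}R\,e_{\al,\beta}$,
\item monic polynomials $\chi_\beta,q_\beta$ over the centre of $R_\beta$, of degrees additive in $\beta$,
\end{itemize}
such that (R1)--(R4) and their mirrors hold. Here $R_\al=\kk[z]$.
\begin{itemize}
\item[(R1)] We have $\sigma_0=1$ and $\sigma_{\beta+\gamma}e_{\beta,\gamma,\al}=(\sigma_\beta\boxtimes1)(1\boxtimes\sigma_\gamma)$. Also $\chi_{\beta+\gamma}e_{\beta,\gamma}=\chi_\beta\boxtimes\chi_\gamma$ and $q_{\beta+\gamma}e_{\beta,\gamma}=q_\beta\boxtimes q_\gamma$, with $\chi_\al=u-z$ and $q_\al=1$.
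\item[(R2)] For each $R_\beta\otimes R_\gamma$-module $Z$ there is an exact sequence of $\kk[z]\otimes R$-modules
$$0\to\Ind(\E\otimes1)Z\to\E\Ind Z\to\Ind(1\otimes\E)Z\to0,$$
whose first map is $v\mapsto v$ and whose second map sends $(\sigma_\beta\boxtimes1)v$ to $v$.
\item[(R3)] If $(\E\otimes1)Z=0$, then the isomorphism $\Ind(1\otimes\E^m)Z\to\E^m\Ind Z$ obtained by iterating (R2) is $\NH_m$-linear. We write it as $v\mapsto(\sigma^m_\beta\boxtimes1)v$, where $\sigma^m_\beta$ is the product of $m$ shifted copies of $\sigma_\beta$.
\item[(R4)] Write $\chi_\beta=\sum\chi_ru^r$ and $q_\beta=\sum q_ru^r$. The elements
$$\psi:=\sum_r(z^r\boxtimes1)\sigma_\beta(\chi_r\boxtimes1),\qquad\varphi:=\sum_r(1\boxtimes z^r)\sigma_\beta^*(1\boxtimes\chi_r)$$
satisfy $\psi\varphi=c\sum z^r\boxtimes q_r$ and $\varphi\psi=c\sum q_r\boxtimes z^r$ for some $c=c_\beta\in\kk^\times$.
\end{itemize}
We put $\langle h_i,\beta\rangle:=2\deg\chi_\beta-\deg q_\beta$ and $s_i\beta:=\beta-\langle h_i,\beta\rangle\al_i$.
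\end{defn}

We now define the algebras of the introduction by divisibility conditions, in the style of \cite{GKV}. Let $\Gamma=(I,\Omega)$ have finitely many edges between any two vertices. An edge $h$ has source $h'$ and target $h''$, to which the variables $u$ and $v$ of $Q_h$ belong, respectively.

For $\beta=\sum b_j\al_j$, take $b_j$ numbered points of label $j$ for each $j$. A point $a$ has a position $t_a\in\mathbb R$ and a variable $z_a$. We put $\mathfrak S_\beta:=\prod_j\mathfrak S_{b_j}$ and $\NH_\beta:=\bigotimes_j\NH_{b_j}$. Let $\mathcal O$ be obtained from $\kk[z_a]$ by inverting the differences of distinct variables of equal label. Then $\NH_\beta\subset\mathcal O\rtimes\mathfrak S_\beta$.

Consider the arrangement of all hyperplanes $t_a=t_b$ and of the \emph{walls} $t_b-t_a=\vartheta_h$. There is one wall for each edge $h$ and each pair $a\ne b$ with labels $h',h''$. For chambers $C,C'$ we put
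$$p(C',C):=\prod Q_h(z_a,z_b),$$
the product over the walls with $t_b-t_a>\vartheta_h$ on $C$ and $t_b-t_a<\vartheta_h$ on $C'$. A \emph{loading} is a chamber on which the points of each label are in increasing order. The concatenation $C+C'$ places $C'$ far to the right of $C$. A \emph{word} is a concatenation of one-point loadings.

We call the parameters \emph{generic} if $\kk$ is factorial, no $Q_h$ is zero, and $u-v$ does not divide the polynomial of any loop. In that case we define, for loadings $C,C'$,
$$R(C',C):=\Bigl\{\sum_wa_ww\in\NH_\beta\Bigm| a_w\in p(C',wC)\,\mathcal O\text{ for all }w\Bigr\}.$$
These spaces are closed under composition, since $p$ is $\mathfrak S_\beta$-equivariant and $p(C'',C)$ divides $p(C'',C')p(C',C)$.

Let $wC=w_0C_0,\ldots,w_rC_r=C'$ be a gallery, where the $C_s$ are loadings. If the $s$-th step crosses a reflecting hyperplane of $\mathfrak S_\beta$, then $C_s=C_{s-1}$ and $w_s^{-1}w_{s-1}$ is a simple reflection. Its operator $\tau$ lies in $R(C_s,C_s)$, because no wall is a reflecting hyperplane. To such a step we attach $\tau$, and to any other step we attach $p(C_s,C_{s-1})$. If the gallery crosses no hyperplane twice, we call the product a \emph{reduced element} for $w$.

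\begin{lem}\label{basis}
Any choice of one reduced element for each $w\in\mathfrak S_\beta$ is a basis of $R(C',C)$ as a left, and as a right, $\kk[z_a]$-module.
\end{lem}

\begin{proof}
A reduced element equals $p(C',wC)\tau_w$ plus terms lower in the Bruhat order. Let $\sum f_v\tau_v\in R(C',C)$, and let $w$ be maximal with $f_w\ne0$. Its coefficient $a_w$ is $f_w$ times a unit of $\mathcal O$. As $p(C',wC)$ is prime to the inverted differences, it divides $f_w$ in $\kk[z_a]$. Induction gives the left basis, and triangularity gives the right basis.
\end{proof}

\begin{defn}
We put $R_\beta:=\bigoplus_{C,C'}R(C',C)$, with idempotents $e(C)$, and let $\boxtimes$ be induced by concatenation. It is the \emph{weighted KLR algebra} if $C,C'$ run over all loadings, and the \emph{KLR algebra} if they run over the words. For arbitrary parameters we define $R_\beta$ by base change from a generic case over $\mathbb Z$: we replace the constant terms and the non-zero coefficients of the $Q_h$ by indeterminates, and invert those that replace units.
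\end{defn}

By Lemma \ref{basis}, the definition is consistent and commutes with base change. The operators attached to galleries are those of the usual faithful polynomial representations. So we recover the algebras of \cite{KL09,R,KOP} and, up to Morita equivalence and sign conventions, those of \cite{W}.

\begin{thm}\label{tower}
The KLR algebras and the weighted KLR algebras form towers in which every real vertex is a nil-Hecke vertex.
\end{thm}

\begin{proof}
The decompositions and identities below survive base change, so we assume that the parameters are generic. Let $C$ be a loading of weight $\beta+\gamma$, and let $B$ be a set of its points of weight $\beta$. Let $C_B$ and $C^B$ be the loadings formed by $B$ and by its complement. Choose a reduced element $\xi_B\in R(C,C_B+C^B)$ that slides the two groups into place. It crosses only hyperplanes involving both groups. Hence $\xi_B(x\boxtimes y)$ is reduced if $x$ and $y$ are, and Lemma \ref{basis} gives
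\begin{equation}\label{shuffle}
e(C)R\,e_{\beta,\gamma}=\bigoplus_B\xi_B\cdot\bigl(e(C_B)R_\beta\otimes e(C^B)R_\gamma\bigr).
\end{equation}
This and the analogous decomposition of $e_{\beta,\gamma}R\,e(C)$ show that $R$ is a tower.

Let $i$ be real. Clearly $R_{m\al}=\NH_m$. With $a$ running over the points of weight $\beta$ of the appropriate label, put
$$\chi_\beta:=\prod_{a\text{ of label }i}(u-z_a),\quad q^+:=\prod_{h''=i}\prod_aQ_h(z_a,u),\quad q^-:=\prod_{h'=i}\prod_aQ_h(u,z_a).$$
Their coefficients are $\mathfrak S_\beta$-invariant, hence central. Since $i$ is real, $q^+q^-$ is a unit of $\kk$ times a monic polynomial $q_\beta$. Let $\sigma_\beta$ be the sum over $C$ of reduced elements in $R(i+C,C+i)$ that move the last point to the far left. We choose them for the loadings that are not proper concatenations, and extend by the product rule in (R1). We define $\sigma^*_\beta$ symmetrically. Then (R1) holds.

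For $x=\sum a_ww\in e_{m,\beta}R\,e_{\beta,m}$, let $[x]$ be the sum of the terms in which $w$ carries the last $m$ points onto the first $m$ points. These $w$ form the top coset of $\mathfrak S_\beta\times\mathfrak S_m$, and $x\mapsto[x]$ is a bimodule map. If $w_m$ is the minimal element of this coset, then
\begin{equation}\label{lead}
[\sigma_\beta^m]=\prod_{r=1}^m\frac{q^+(z_r)}{\chi_\beta(z_r)}\,w_m,
\end{equation}
where $z_1,\ldots,z_m$ are the variables of the moved points. It follows that the kernel $F$ of $[\,\cdot\,]$ is the sum of the terms of \eqref{shuffle} in which $B$ meets the first $m$ points. The coefficient in \eqref{lead} is $\mathfrak S_m\times\mathfrak S_\beta$-invariant and independent of the loading. Therefore
\begin{equation}\label{slide}
\sigma^m_\beta(x\boxtimes y)-(y\boxtimes x)\sigma^m_\beta\in F\qquad(x\in R_\beta,\ y\in\NH_m).
\end{equation}

Apply \eqref{shuffle} to $C=i+C'$. If $B$ contains the first point, we can take $\xi_B$ of the form $1\boxtimes\xi$. Otherwise we can take it of the form $(1\boxtimes\xi)(\sigma_\beta\boxtimes1)$. This gives the sequence in (R2), and its second map is linear by \eqref{slide} for $m=1$. If $(\E\otimes1)Z=0$, then $F\boxtimes1$ kills the image of $Z$ in $\Ind Z$, so \eqref{slide} also gives (R3).

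Finally, passing from $\sigma_\beta$ to $\psi$ multiplies the term $a_ww$ by $\prod_a(z_1-z_{w(a)})$, where $a$ runs over the points of label $i$ other than the last. This product vanishes unless $w$ carries the last point to the first. Thus $\psi=q^+(z_1)w_1$ by \eqref{lead}. In the same way $\varphi=\pm w_1^{-1}q^-(z_1)$, and (R4) follows.
\end{proof}

\section{Saito reflection functors}\label{sSRF}

Let $i$ be a nil-Hecke vertex of a tower $R$. We write $\chi_Y,q_Y$ for the polynomials on a module $Y$ given by $\chi_{\wt Y},q_{\wt Y}$. We put $\E^{(m)}Y:=\overline{\E^mY}$ and $\E^{*(m)}Y:=\overline{\E^{*m}Y}$.

A polynomial $f$ on $Y$ is a \emph{left annihilator} if $f(z)\E Y=0$, and $g$ is a \emph{right annihilator} if $g(z)\E^*Y=0$. By (R1), $\chi_Y$ is both. Let $P=\kk[u]$ be the regular $R_\al$-module. If $f$ is a left annihilator, then $f(z)$ kills the first term of the sequence
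$$0\to(\E Y)\star P\to\E(Y\star P)\to Y[u]\to0$$
from (R2). By adjunction we obtain a homomorphism
$$\psi_f:P\star Y\to Y\star P,\qquad 1\otimes y\mapsto f(z)\sigma(y\otimes1),$$
which commutes with the endomorphism $u$. Symmetrically, a right annihilator $g$ gives $\varphi_g:Y\star P\to P\star Y$.

\begin{lem}\label{double}
Let $f$ and $g$ be a left and a right annihilator of $Y\ne0$. Then $d:=fgq_Y/\chi_Y^2$ is a polynomial on $Y$. Both $\varphi_g\psi_f$ and $\psi_f\varphi_g$ equal $c\,d(u)$, where $c\in\kk^\times$.
\end{lem}

\begin{proof}
We have $\chi(u)\psi_f=\psi_{f\chi}=f(u)\psi_\chi$, and likewise for $\varphi_g$. By (R4), both composites become $c\,(fgq)(u)$ after multiplication by $\chi(u)^2$. Hence $fgq$ kills $\Ind_{1,\wt Y}(Y[u]/\chi^2)$, which contains $Y[u]/\chi^2$ by (R2). So $\chi^2$ divides $fgq$. Since $\Ind$ is exact and $\chi$ is monic, we can cancel $\chi(u)^2$.
\end{proof}

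In particular, if $\E M=0$ and $g$ is a right annihilator of $M\neq0$, then
$$\la_M:=g\,q_M/\chi_M^2$$
is a polynomial on $M$, of degree $\deg g-\langle h_i,\wt M\rangle\ge0$. Taking $g=\chi_M$, we see that $\chi_M$ divides $q_M$.

\begin{lem}\label{cyc}
Let $g$ be a right annihilator of $Y\ne0$, and let $s$ be maximal with $M:=\E^sY\ne0$. If $s\ge1$, then $\la_M(z_s)M=0$. In all cases $s\ge\langle h_i,\wt Y\rangle-\deg g$.
\end{lem}

\begin{proof}
The polynomial $g$ is a right annihilator of every $\E^rY$. So the counit $P\star M\to\E^{s-1}Y$ kills the image of $\varphi_g$. It then kills the image of $\varphi_g\psi_1=c\la_M(u)$, which is the first assertion. By (N2) we get $s\le\deg\la_M=\deg g-\langle h_i,\wt Y\rangle+2s$. This also holds for $s=0$.
\end{proof}

Let $V$ be an $\NH_m\otimes{}_iR_\beta$-module. We have $\E^m\Ind_{m,\beta}V=V$ by (R2), and $V\cong\E^m\Ind_{\beta,m}V$ by (R3). Thus there is a natural map
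\begin{equation}\label{Psi}
\Psi:\Ind_{m,\beta}V\to\Ind_{\beta,m}V,\qquad v\mapsto\sigma^m_\beta v,
\end{equation}
and $\E^m\Psi$ is an isomorphism.

\begin{prop}\label{key}
Let $m,n\ge0$ and $n-m=\langle h_i,\beta\rangle$. Let $\mathcal Y$ be the category of modules $Y$ of weight $\beta+m\al$ with $\E^{m+1}Y=0$, equipped with a right annihilator $g$ of degree $n$.
\begin{enumerate}
\item $\E^{(m)}$ is an equivalence from $\mathcal Y$ to the category of ${}_iR_\beta$-modules equipped with a right annihilator of degree $n$.
\item Each $Y\in\mathcal Y$ has a unique left annihilator $f$ of degree $m$. We have $fgq_Y=\chi_Y^2$, and $\chi_Y=f\chi_M$ on $M=\E^{(m)}Y$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{cyc}, the exact functor $\E^m$ kills no non-zero object of $\mathcal Y$, so it is faithful. For $Y\in\mathcal Y$, the kernel and the cokernel of $\Ind_{m,\beta}\E^mY\to Y$ are killed by $\E^m$. Hence the cokernel is zero, and the kernel has no non-zero map to an object of $\mathcal Y$. It follows that every $\NH_m\otimes R_\beta$-linear map $\E^mY\to\E^mY'$ commuting with $g$ extends to $Y\to Y'$. By Lemma \ref{cyc} and (N2), we have $\prod_r(u-z_r)=gq_\beta/\chi_\beta^2$ on $\E^mY$. So the action of $\mathrm{Sym}_m$ is determined by $g$ and $R_\beta$, and (N1) shows that $\E^{(m)}$ is fully faithful.

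Let $(M,g)$ be in the target category. By (N1), there is an $\NH_m\otimes{}_iR_\beta$-module $V$ with $\overline V=M$ on which $\prod_r(u-z_r)=\la_M$. Let $Y$ be the image of \eqref{Psi}. Then $\E^mY=V$ and $\E^{m+1}Y=0$. We must show that $g$ is a right annihilator of $Y$, and may assume $m\ge1$.

By the mirror of (R2), $\E^*\Ind_{m,\beta}V$ is generated by a submodule killed by $g(z)$ and the elements $(1\boxtimes\sigma^*_\beta)v$ with $v\in V$. Regard $V$ as a $\kk[z_m]\otimes R_\beta$-module. Passing to the cokernels of $u-z_m$, we obtain maps $\psi_1$ and $\varphi_g$ between $\Ind_{1,\beta}V$ and $\Ind_{\beta,1}V$, with $\psi_1\varphi_g=c\la_M(z_m)=0$. Consider the composite
$$\Ind_{1,\beta}V\longrightarrow\E^{m-1}\Ind_{m,\beta}V\stackrel{\Psi}{\longrightarrow}\E^{m-1}\Ind_{\beta,m}V\cong\Ind_{\beta,1}V.$$
It sends $v$ to $\sigma_\beta v$, so it is $\psi_1$. Its first arrow sends $\varphi_g(v)$ to $g(z)(1\boxtimes\sigma_\beta^*)v$. Hence $\Psi$ kills this element, and $g(z)\E^*Y=0$. This proves 1.

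By (R2), $f:=\la_M$ is a left annihilator of $\Ind_{m,\beta}V$, and hence of $Y$. We have $\chi_Y=f\chi_M$ by (R1). For any left annihilator of degree $m$, the polynomial $d$ in Lemma \ref{double} is monic of degree zero. This gives $fgq_Y=\chi_Y^2$ and the uniqueness of $f$.
\end{proof}

\begin{defn}
A \emph{balanced module} is a triple $(Y,f,g)$, where $f$ and $g$ are a left and a right annihilator of $Y$ with $\deg f+\deg g=\langle h_i,\wt Y\rangle$. We always write $m=\deg f$ and $n=\deg g$.
\end{defn}

Let $\mathcal B$ be the category of balanced modules. Let $\mathcal M$ be the category of ${}_iR$-modules with a right annihilator, and let $\mathcal M^*$ be its mirror. Each is understood as a direct sum over all weights and degrees. A balanced module satisfies $\E^{m+1}Y=0=\E^{*(n+1)}Y$ by (N2). So Proposition \ref{key} and its mirror give equivalences
\begin{equation}\label{roof}
\mathcal M\stackrel{\mathsf L}{\longleftarrow}\mathcal B\stackrel{\mathsf R}{\longrightarrow}\mathcal M^*,\qquad\mathsf LY=(\E^{(m)}Y,g),\quad\mathsf RY=(\E^{*(n)}Y,f).
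\end{equation}
Let $\widetilde S(M,g)$ be the module underlying $\mathsf R\mathsf L^{-1}(M,g)$. Its weight is $s_i(\wt M)$.

\begin{thm}\label{equiv}
The functor $S_iM:=\widetilde S(M,\chi_M)$ is an equivalence ${}_iR_\beta\Mod\to{}^iR_{s_i\beta}\Mod$. It takes the polynomial $\chi_\beta$ to $q_{s_i\beta}/\chi_{s_i\beta}$.
\end{thm}

\begin{proof}
Let $\mathsf LY=(M,g)$ and $\mathsf RY=(N,f)$. We have $\chi_Y=f\chi_M$ on $M$ and $\chi_Y=g\chi_N$ on $N$. Hence the three conditions $g=\chi_M$, $fg=\chi_Y$ and $f=\chi_N$ are equivalent. The first and the last cut out full subcategories isomorphic to ${}_iR\Mod$ and ${}^iR\Mod$. Under these conditions, $fgq_Y=\chi_Y^2$ gives $fg=q_Y$, which is the last assertion.
\end{proof}

We define the Saito reflection functors $\T_i$ and $\T_i^*$ from $S_i$ as in the introduction.

\begin{prop}\label{ext}
For ${}_iR_\beta$-modules $M,N$ we have $\Ext^*_{{}_iR_\beta}(M,N)\cong\Ext^*_{R_\beta}(M,N)$. The same holds for ${}^iR_\beta$.
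\end{prop}

\begin{proof}
Put $I_m:=R_\beta e_{m,\beta-m\al}R_\beta$. These ideals decrease to zero, and ${}_iR_\beta=R_\beta/I_1$. Fix $m\ge1$ and put $V:=\E^m(R_\beta/I_{m+1})$.

The module $I_{m+1}$ is a quotient of one of the form $\Ind_{m+1,*}Z$. By (R2), $\E^m\Ind_{m+1,*}Z$ is filtered by modules $\Ind_{s,*}Z'$ with $s\ge1$. So $\E^mI_{m+1}$ has no non-zero map to a module killed by $\E$. Hence $V$ is the largest quotient of $\E^mR_\beta$ that is a module over $\NH_m\otimes{}_iR_{\beta-m\al}$, and it is projective over this algebra.

The map $\Ind V\to I_m/I_{m+1}$ is surjective, and its kernel $U$ is killed by $\E^m$. We claim that $U=0$. Let $b_r$ be the coefficient of $u^{-r-1}$ in the expansion of $q_\beta/\chi_\beta$ at infinity, and consider the central element
$$\Delta:=\det(b_{r+r'})_{0\le r,r'<m}.$$
Let $Y$ be an $R_\beta$-module with $\E^{s+1}Y=0$. On $\E^sY$ we have $q_\beta/\chi_\beta=p(u)/\prod_{t\le s}(u-z_t)$, where $p=q_{\beta-s\al}/\chi_{\beta-s\al}$ is a monic polynomial. For such a fraction there is the universal identity
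$$b_r=\sum_{t\le s}\frac{z_t^r\,p(z_t)}{\prod_{t'\ne t}(z_t-z_{t'})}.$$
By Vandermonde's formula, $\Delta$ acts on $\E^sY$ by zero if $s<m$, and by $\pm\prod_tp(z_t)$ if $s=m$. So $\Delta$ is injective on the projective module $V$, and hence on $\Ind V$. If $U\ne0$, then $\Delta$ kills the last non-zero $\E^sU$, a contradiction.

Thus $\Ext^*_{R_\beta}(I_m/I_{m+1},N)=\Ext^*(V,\E^mN)=0$ for all $m\ge1$. It follows that $\Ext^{>0}_{R_\beta}({}_iR_\beta,N)=0$, so a free ${}_iR_\beta$-resolution of $M$ computes both sides. The second assertion is the mirror of the first.
\end{proof}

\begin{thm}\label{SRF}
Assertions 1 and 2 of Theorem \ref{A} hold at every nil-Hecke vertex.
\end{thm}

\begin{proof}
The functor ${}^iR\otimes_R\bullet$ is left adjoint to the inclusion of ${}^iR\Mod$, and $\Hom_R({}_iR,\bullet)$ is right adjoint to the inclusion of ${}_iR\Mod$. So 1 follows from Theorem \ref{equiv}. Together with Proposition \ref{ext}, that theorem also gives 2.
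\end{proof}

\section{Monoidality of the reflection functors}

We keep the setting of \S\ref{sSRF}. By (R2), the categories ${}_iR\Mod$ and ${}^iR\Mod$ are closed under $\star$.

\begin{thm}\label{main}
The equivalence $S_i:{}_iR\Mod\to{}^iR\Mod$ is monoidal.
\end{thm}

We first record a case of the Mackey formula.

\begin{lem}\label{mackey}
Suppose that $\E^{m+1}Y=0$ and $\E^{m'+1}Y'=0$, and put $\beta=\wt\E^mY$. Then $y\otimes y'\mapsto(1_m\boxtimes\sigma_\beta^{m'}\boxtimes1)(y\otimes y')$ induces an isomorphism
$$\E^{(m)}Y\star\E^{(m')}Y'\longrightarrow\E^{(m+m')}(Y\star Y').$$
These isomorphisms are natural and associative.
\end{lem}

\begin{proof}
Put $\beta'=\wt\E^{m'}Y'$ and $Z=\E^mY\otimes\E^{m'}Y'$. The map \eqref{Psi} and the two counits give
$$\Ind_{m,m',\beta,\beta'}Z\longrightarrow\Ind_{m,\beta,m',\beta'}Z\longrightarrow Y\star Y'.$$
By (R2), $\E^{r+r'}$ kills $\Ind Z_0$ whenever $Z_0$ is killed by $\E^r\otimes1$ and $1\otimes\E^{r'+1}$, or by $\E^{r+1}\otimes1$ and $1\otimes\E^{r'}$. Apply this to the kernels and cokernels of $\Psi$ and of the counits. We find that both arrows become isomorphisms under $\E^{m+m'}$. The source becomes the module induced from $\E^mY\star\E^{m'}Y'$ along $\NH_m\otimes\NH_{m'}\subset\NH_{m+m'}$. Now (N1) gives the isomorphism.

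For three modules, (R1) shows that the two composites are given by $\sigma_\beta^{m''}\sigma_{\beta'}^{m''}\sigma_\beta^{m'}$ and $\sigma_\beta^{m''}\sigma_\beta^{m'}\sigma_{\beta'}^{m''}$, with identity factors omitted. The two exchanged elements occupy disjoint $\boxtimes$-factors, so they commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (R2), the product of left annihilators of $Y$ and $Y'$ is a left annihilator of $Y\star Y'$. The same holds on the right. Hence $\mathcal B$, $\mathcal M$ and $\mathcal M^*$ are monoidal categories. By Lemma \ref{mackey} and its mirror, both equivalences in \eqref{roof} are monoidal. Finally, $M\mapsto(M,\chi_M)$ is monoidal by (R1).
\end{proof}

\begin{cor}\label{formula}
For every balanced module $Y$ we have a natural isomorphism $S_i\E^{(m)}Y\cong\E^{*(n)}Y$.
\end{cor}

\begin{proof}
Let $p$ be the universal monic polynomial of degree $d$, over the polynomial ring $K$ in its coefficients. Then $(K,p)$ is an object of $\mathcal M$ of weight zero. Since $\E^{(d)}=\E^{*(d)}$ on $\NH_d$-modules, we have $\widetilde S(K,p)=K$.

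Suppose that $K$ acts on $(M,g)\in\mathcal M$. Then $(M,pg)$ is the quotient of $(K,p)\star(M,g)$ that identifies the two actions of $K$. As $\widetilde S$ is exact and monoidal, we get $\widetilde S(M,pg)\cong\widetilde S(M,g)$. Using this twice gives $\widetilde S(M,g)\cong\widetilde S(M,\chi_Mg)\cong\widetilde S(M,\chi_M)$.
\end{proof}

\section{The braid relations}\label{sbraid}

Let $i\ne j$ be nil-Hecke vertices of a tower $R$. Let $H$ be the KLR algebra of a quiver with two real vertices $i,j$, having the same integers $\langle h_i,\al_j\rangle$ and $\langle h_j,\al_i\rangle$. We assume that there are multiplicative linear maps $H_\mu\to R_\mu$ that respect $\boxtimes$ and are the identity when $\mu$ is a multiple of $\al_i$ or $\al_j$. For real vertices of a quiver this is automatic: take the words in $i$ and $j$.

\begin{thm}\label{braid}
Suppose that $\langle h_i,\al_j\rangle\langle h_j,\al_i\rangle=0,1,2,3$, and let $l=2,3,4,6$ accordingly. Then $\T_i\T_j\T_i\cdots\cong\T_j\T_i\T_j\cdots$, with $l$ factors on each side. The same holds for $\T_i^*$ and $\T_j^*$.
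\end{thm}

\begin{proof}
Let $W$ be the finite Weyl group of $\{i,j\}$, with longest element $w_\circ$. Identify its weight lattice with $\mathbb Z^2$ by means of $h_i,h_j$, and let $\bar\beta$ be the image of $\beta$ in it. Let $\bw=(i_1,\ldots,i_l)$ be one of the two alternating words, and put $w_a=s_{i_a}\cdots s_{i_1}$. For $\mu\in\mathbb Z_{\ge0}\al_i+\mathbb Z_{\ge0}\al_j$, let $\E_\mu$ be the direct sum of all composites of $\E_i,\E_j$ of total weight $\mu$. Define $\E_\mu^*$ similarly. Both carry an action of $H_\mu$.

\smallskip\emph{Step 1: lifting.} A \emph{framed} module is a module $Y$ with right annihilators $g_i,g_j$ for the two vertices. Its level is $\Lambda=(\deg g_i,\deg g_j)$, and we put $\omega(Y):=\Lambda-\overline{\wt Y}$. If $Y\ne0$ and $\langle h_k,\omega(Y)\rangle=-m<0$, then $\E_k^mY\ne0$ by Lemma \ref{cyc}. Hence $\omega(\E_\mu Y)$ is the dominant conjugate of $\omega(Y)$ for some non-zero $\E_\mu Y$.

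Fix $\beta$ and $\Lambda$ such that $\eta:=\Lambda-\bar\beta$ is dominant. Let $\mathcal Y_w$ be the category of framed modules $Y$ of level $\Lambda$ and weight $\beta+(\eta-w\eta)$ such that $\E_\mu Y\ne0$ implies $\omega(\E_\mu Y)\le\eta$. By the previous paragraph, all $W$-conjugates of these $\omega(\E_\mu Y)$ are then $\le\eta$. The category $\mathcal Y_1$ consists of the framed modules of weight $\beta$ and level $\Lambda$ killed by $\E_i$ and $\E_j$.

Let $k=i_a$ and $m_a:=\langle h_k,w_{a-1}\eta\rangle\ge0$. Since $w_{a-1}^{-1}\al_k$ is positive, the value $w_{a-1}\eta+\al_k$ is excluded. So $\E_k$ kills $\mathcal Y_{w_{a-1}}$ and $\E_k^{m_a+1}$ kills $\mathcal Y_{w_a}$. The lift of $M\in\mathcal Y_{w_{a-1}}$ given by Proposition \ref{key} is a quotient of $\Ind_{m_a\al_k,*}V$, where $V$ is a sum of copies of $M$. By (R2) and its mirror, this lift is framed and lies in $\mathcal Y_{w_a}$. Thus $\E_k^{(m_a)}:\mathcal Y_{w_a}\to\mathcal Y_{w_{a-1}}$ is an equivalence, and so is
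$$\mathsf L_\bw:=\E_{i_1}^{(m_1)}\cdots\E_{i_l}^{(m_l)}:\mathcal Y_{w_\circ}\longrightarrow\mathcal Y_1.$$

\emph{Step 2: the case $R=H$, $\beta=0$.} Let $K$ be the polynomial ring in the coefficients of $g_i,g_j$. Framed $H_\mu$-modules of level $\Lambda$ are the modules over a quotient $H^\Lambda_\mu$ of $K\otimes H_\mu$. Here $\mathcal Y_w=H^\Lambda_{\Lambda-w\Lambda}\Mod$, and Step 1 makes it $K$-linearly equivalent to $K\Mod$. In particular, the centre of $H^\Lambda_{\Lambda-w\Lambda}$ is $K$. We draw two consequences.
\begin{itemize}
\item[(a)] On $H^\Lambda_{\Lambda-w_\circ\Lambda}$-modules, the functors $\mathsf L_\bw$ for the two words are isomorphic. Indeed, they differ by an invertible $K$-module, which is free if $\kk$ is factorial. Both are given by tensoring with a right module, so the general case follows by base change.
\item[(b)] Let $k=i_a$ and $\mu=\Lambda-w_{a-1}\Lambda$. There is a monic $g^{(a)}\in K[u]$ of degree $n_a:=\langle h_k,w_{a-1}\Lambda\rangle$ such that $g^{(a)}(z)\E_kZ=0$ for all $H^\Lambda_{\mu+\al_k}$-modules $Z$. This is Lemma \ref{cyc}: we have $\E_k^2Z=0$, and the polynomial $\la$ on $\E_kZ$ has coefficients in the centre of $H^\Lambda_\mu$.
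\end{itemize}

\emph{Step 3: a formula for the composite.} We return to $R$. For $Y\in\mathcal Y_{w_\circ}$ and $0\le a\le b\le l$, put
$$Y_{a,b}:=\E_{i_a}^{*(n_a)}\cdots\E_{i_1}^{*(n_1)}\,\E_{i_{b+1}}^{(m_{b+1})}\cdots\E_{i_l}^{(m_l)}Y,\qquad\mathsf R_\bw Y:=Y_{l,l}.$$
Each $\E^*_\mu Y$ is an $H^\Lambda_\mu$-module. So, by (b), $g^{(a)}$ is a right annihilator of $Y_{a-1,a}$ for the vertex $k=i_a$. This module is killed by $\E_k^{m_a+1}$, and
$$\langle h_k,\wt Y_{a-1,a}\rangle=\langle h_k,w_{a-1}\Lambda-w_a\eta\rangle=n_a+m_a.$$
Hence it is balanced by Proposition \ref{key}, and Corollary \ref{formula} gives $S_kY_{a-1,a-1}\cong Y_{a,a}$. Therefore $S_\bw:=S_{i_l}\cdots S_{i_1}$ is defined on $\mathcal Y_1$, and
$$S_\bw\circ\mathsf L_\bw\cong\mathsf R_\bw.$$

The module $\mathsf R_\bw Y$ is obtained from $\E^*_{\Lambda-w_\circ\Lambda}Y$ by the functor in (a). By Lemma \ref{cyc}, the polynomials $\la$ for $i$ and $j$ make $\E_{\eta-w_\circ\eta}Y$ into a framed $H$-module of level $\eta$, and $\mathsf L_\bw Y$ is obtained from it by the functor in (a). So neither $\mathsf L_\bw$ nor $\mathsf R_\bw$ depends on $\bw$, and neither does $S_\bw$ on $\mathcal Y_1$.

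Every non-zero module killed by $\E_i$ and $\E_j$ is functorially framed by the two polynomials $\chi$. The corresponding $\eta$ is dominant by Lemma \ref{double}. So the two functors $S_\bw$ are defined and isomorphic on all such modules.

\smallskip\emph{Step 4: the domain.} Let $\mathcal D_\bw$ be the category of modules on which $S_\bw$ is defined. It is closed under subquotients and direct sums. The functor $\T^*_{i_l}\cdots\T^*_{i_1}$ applies $S_\bw$ to the largest submodule lying in $\mathcal D_\bw$. It remains to show that $\E_i$ and $\E_j$ kill $\mathcal D_\bw$.

Let $0\ne M\in\mathcal D_\bw$, and let $\mu$ be maximal with $M':=\E_\mu M\ne0$. Then $M'\in\mathcal D_\bw$ by Step 3, and there is a non-zero map $X\star M'\to M$ with $X=R_\mu$. Since $\E_{i_1}M=0$, we may replace $X$ by ${}_{i_1}R\otimes_RX$. Theorem \ref{main} then gives a non-zero map $X_1\star S_{i_1}M'\to S_{i_1}M$ with $\wt X_1=s_{i_1}\mu$. Repeating this, we reach a non-zero module of weight $w_\circ\mu$, which forces $\mu=0$.

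This proves the relation for the $\T^*_k$. The relation for the $\T_k$ follows by taking left adjoints.
\end{proof}

\begin{rem}\label{graded}
Suppose that the $Q_h$ are homogeneous when the variables of label $k$ have degree $2d_k$. In the usual grading of $R$, crossing a wall has degree $\frac12\deg Q_h$, so $\sigma_\beta$ and $\sigma_\beta^*$ have degree $-d_i\langle h_i,\beta\rangle$. All our constructions apply to graded modules with homogeneous polynomials. We lower the degrees in $\E^{(m)}$ and $\E^{*(m)}$ by $d_im(m-1)/2$, so that over a field they preserve self-dual finite-dimensional modules. For balanced $Y,Y'$, the map in Lemma \ref{mackey} and its mirror then both have degree $-d_inm'$. Hence the monoidal structure of $S_i$ has degree zero. So does the isomorphism in (a), since over a field both functors send the self-dual simple module to a line in degree zero. Thus Theorem \ref{A} holds for graded modules.
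\end{rem}

\section{Necessity and uniqueness}

In this section $\kk$ is a field, the variables have positive degrees, and the $Q_h$ are non-zero and homogeneous of positive degree.

\begin{thm}\label{nec}
Let $R$ be the KLR algebra or the weighted KLR algebra of $\Gamma$. Suppose that $i$ is joined to another vertex and is not real. Then there is $j\ne i$ with ${}_iR_{\al_j+n\al_i}\ne0$ for all $n$. Consequently there is no linear map $s$ with $s\al_i=-\al_i$ such that ${}_iR_\beta$ and ${}^iR_{s\beta}$ are Morita equivalent for all $\beta$.
\end{thm}

\begin{proof}
Number the points of the word $\nu=(j,i,\ldots,i)$ by $0,1,\ldots,n$. We discard the edges that contribute no wall in this weight. Suppose first that the parameters are generic, and that over some extension field there are values $x_0,\ldots,x_n$ of the variables with the following property:
\begin{itemize}
\item[$(*)$] $x_1,\ldots,x_n$ are distinct, and for each $r\ge1$ the polynomial of some wall between $r$ and an earlier point vanishes.
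\end{itemize}
Let $C=i+C'$, $a\in R(\nu,C)$ and $b\in R(C,\nu)$. The coefficient of $1\in\mathfrak S_\beta$ in $ab$ lies in $\sum_wp(\nu,wC)\,p(wC,\nu)\,\mathcal O$. In $wC$ some point $r\ge1$ lies far to the left, so all walls between $r$ and the earlier points separate $wC$ from $\nu$. Hence this coefficient vanishes at $(x_r)$. For $e(\nu)$ the coefficient is $1$, so $e(\nu)\ne0$ in ${}_iR$.

If $i$ has no loop, then the parameters are generic, and the polynomial of some edge between $i$ and some $j$ vanishes when the variable of $j$ is zero. We take $x_0=0$ and any distinct $x_1,\ldots,x_n$.

If $i$ has a loop, let $h$ be an edge joining $i$ to some $j\ne i$. We may assume that $\kk$ is algebraically closed, so the polynomials of the loops are products of linear forms. Replace the coefficients of these forms by indeterminates of degree zero, and subtract from $Q_h$ an indeterminate of the same degree as $Q_h$. By the graded Nakayama lemma, it suffices to prove non-vanishing over the field of fractions. There the parameters are generic, and a loop polynomial vanishes on the line $v=\rho u$ for some transcendental $\rho$. The new $Q_h$ vanishes at some $x_0,x_1$ with $x_1\ne0$. Then $x_r=\rho^{r-1}x_1$ satisfies $(*)$.

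The last assertion holds because $s(\al_j+n\al_i)\notin Q^+$ for large $n$.
\end{proof}

From now on, $R$ is the KLR algebra of a quiver all of whose vertices are real. We use its usual generators $e(\nu),z_r,\tau_r$. For adjacent distinct labels $j,k$ we have $\tau_r^2=Q_{jk}(z_r,z_{r+1})$, where $Q_{jk}$ is the product of the polynomials of the edges joining $j$ and $k$. We write $\chi^k$ for the polynomial $\chi$ of the vertex $k$, and $\gmod$ for finitely generated graded modules.

\begin{thm}\label{uniq}
Let $\Theta:{}_iR_\beta\gmod\to{}^iR_{s_i\beta}\gmod$ be a $\kk$-linear equivalence commuting with grading shifts. Suppose that it agrees with $S_i$ on simple modules, takes $\chi^k$ to $\chi^k$ for $k\ne i$, and takes $\chi^i$ to $q/\chi^i$. Then $\Theta\cong S_i$.
\end{thm}

Write $\beta=\gamma+a\al_i$, where $\al_i$ does not occur in $\gamma$, and put $A:={}_iR_\beta$. Let $Z$ be the polynomial ring generated by the coefficients of the $\chi^k$ with $k\ne i$. Since $\chi^i$ divides $q$ in $A$, the algebra $A$ is finite over $Z$. Fix a total order on $I\setminus\{i\}$. Let $\nu^+$ and $\nu^-$ be the words that list the letters of $\gamma$ in increasing and in decreasing order, followed by $i^a$. We call a module \emph{negligible} if $e(\nu^+)$ and $e(\nu^-)$ kill it.

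\begin{lem}\label{struktur}
The algebra $A$ is flat over $Z$. For every finitely generated negligible $A$-module $T$ we have $\Hom_A(T,A)=\Ext^1_A(T,A)=0$.
\end{lem}

\begin{proof}
We first show that the support of $\E_i^{*a}T$ in $\operatorname{Spec}Z$ has codimension at least two. Otherwise it has a non-zero geometric fibre at a prime of height at most one. Take a joint eigenvector of the variables in a word space of this fibre. Every irreducible factor of $Q_{jk}$ involves both variables, so at most one pair of points with distinct labels $j,k$ is a zero of $Q_{jk}$. All other adjacent pairs with distinct labels can be exchanged by applying $\tau_r$, without killing the vector. So we can sort the word in whichever of the two orders keeps the exceptional pair in order. This contradicts negligibility.

Next we show that $T$ is a torsion $Z$-module. Otherwise take a joint eigenvector in its geometric generic fibre. The eigenvalues $y_b$ at the points of label $\ne i$ are algebraically independent. As $\chi^i$ divides $q$, the eigenvalue at a point of label $i$ is a root of $Q_{ij}(u,y_b)$ for exactly one such point $b$, its partner. Adjacent points that are not partners can be exchanged, using $\tau_r$ or the transposition in $\NH_2$. Since $\E_iT=0$, each point of label $i$ lies to the right of its partner. So all of them can be moved to the right end, contradicting the previous paragraph.

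Call a module \emph{good} if each non-zero submodule has a non-zero word space with all letters $i$ at the right end. Every non-zero submodule $U\subset\Ind_{\delta,\al_k}V$ has non-zero image under the map $\E_kU\to V$ of (R2). Indeed, write a non-zero element as $\sum_r\tau_r\cdots\tau_Nv_r$, where $N$ is the height of $\delta$ and $1\le r\le N+1$. If $r$ is least with $v_r\ne0$, apply $e_{\al_k,\delta}\tau_1\cdots\tau_{r-1}$; the result maps to $v_r$. By this observation and its mirror, if $V$ is good, then so are $\Ind_{\delta,\al_k}V$ for $k\ne i$ and $\Ind_{\al_i,\delta}V$.

For a word $\nu$, let $O_\nu$ be the polynomial ring in its variables of label $\ne i$. We claim that the functor $G_\nu:={}_iR\,e(\nu)\otimes_{O_\nu}\bullet$ is exact and has good values. We use induction on the length of $\nu$, and put $M=G_\nu(F)$ and $\delta=\wt M$. For $k\ne i$ we have $G_{\nu k}(F)=\Ind_{\delta,\al_k}M$, and the claim follows. For $k=i$, $G_{\nu i}(F)$ is the cokernel of $\psi_1:P\star M\to M\star P$. By Lemma \ref{double}, $\psi_1$ and $\varphi_\chi$ are injective. So $G_{\nu i}$ is exact, and $\varphi_\chi$ embeds $G_{\nu i}(F)$ into the good module $\Ind_{\al_i,\delta}(M[u]/\la_M)$, where $\la_M=q_M/\chi_M$. This proves the claim.

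It follows that $A$ is flat over $Z$, and that $A/xA$ is good for all $x\in Z$. Choose $x\ne0$ killing $T$. Then $\Hom(T,A)=0$ and $\Ext^1(T,A)\cong\Hom(T,A/xA)$. Let $T'\subset A/xA$ be a negligible submodule. By flatness, the associated primes of $A/xA$ have height one. So $\E_i^{*a}T'=0$ by the first paragraph, and $T'=0$ because $A/xA$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
We may assume $A\ne0$. The functor $S_i$ preserves $\chi^k$ for $k\ne i$ by construction. With Theorem \ref{equiv}, we see that $\Phi:=S_i^{-1}\Theta$ commutes with the action of the ring $\mathrm{Sym}_\beta$ of $\mathfrak S_\beta$-invariant polynomials. It fixes the simple modules, and hence the projective modules, up to isomorphism.

We have $R(\nu^\pm,\nu^\pm)=\NH_\beta$ and $R(\nu^\mp,\nu^\pm)=p^\pm\NH_\beta$ with $0\ne p^\pm\in Z$. Let $P^\pm$ be the summand of $Ae(\nu^\pm)$ given by a primitive homogeneous idempotent of $\NH_\beta$. The four $\Hom$ spaces between $P^+$ and $P^-$ are generated over $\mathrm{Sym}_\beta$ by the two identities and by maps $b^\pm$, whose composites are $p^+p^-$. By Lemma \ref{struktur}, these composites are non-zero.

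Choose isomorphisms $\Phi P^\pm\cong P^\pm$. For degree reasons $\Phi(b^\pm)=c^\pm b^\pm$ with $c^\pm\in\kk$, and $c^+c^-=1$. After rescaling one of the isomorphisms we have $c^\pm=1$. So $\Phi$ is the identity on the endomorphism algebra of $P^+\oplus P^-$. The functor $\mathbb V:=\Hom(P^+\oplus P^-,\bullet)$, with values in modules over this algebra, therefore satisfies $\mathbb V\Phi\cong\mathbb V$.

The counit $(P^+\oplus P^-)\otimes\mathbb VM\to M$ has negligible kernel and cokernel. By Lemma \ref{struktur}, $\mathbb V$ is fully faithful on projective modules. Hence $\Phi$ is isomorphic to the identity on projective modules, and so on all modules.
\end{proof}

\begin{cor}\label{geom}
Let $\kk=\mathbb C$, let $\Gamma$ have no loops, and let $Q_h=v-u$ for all $h$. Then $\T_i$ and $\T_i^*$ are isomorphic to the Saito reflection functors of \cite{Kat17}.
\end{cor}

\begin{proof}
Let $M$ be a self-dual simple ${}_iR_\beta$-module, corresponding to $b\in B(\infty)$ as in \cite{LV11}. Its balanced lift is simple and corresponds to $\tilde f_i^mb$. So $S_iM$ is the self-dual simple module for $(\tilde e_i^*)^{\max}\tilde f_i^mb$. The Kashiwara embedding $B(\infty)\to B(\infty)\otimes B_i$ \cite[Theorem 2.2.1]{Kas93} commutes with $\tilde f_i$ and has first component $(\tilde e_i^*)^{\max}$. Hence this element is $\tilde f_i^r(\tilde e_i^*)^{\max}b$, with $r$ determined by the weight. This is Saito's reflection \cite{Sai94}, which also describes Kato's equivalence on simple modules \cite[\S3]{Kat14}, \cite[\S3]{Kat17}.

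Kato's equivalence is induced by pulling back sheaves to a variety that carries an exact sequence of equivariant vector bundles
$$0\to V'_i\to\bigoplus_{h''=i}V_{h'}\to V_i\to0$$
and identifications $V_k=V'_k$ for $k\ne i$. Here $i$ is a sink, and $V,V'$ have dimension vectors $\beta,s_i\beta$. So it is linear over the equivariant cohomology of that variety. Under the isomorphism of \cite{VV11}, $\chi^k$ is the Chern polynomial of $V_k$, and $q$ is that of the middle term. By the Whitney formula, Theorem \ref{uniq} applies.
\end{proof}

\end{document}
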